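# Exact currents and critical behavior of boundary driven bosonic ladders in a gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that a bosonic ladder in a gauge field, driven at its ends by two baths, undergoes two non-equilibrium phase transitions. Here we solve this system in the thermodynamic limit at arbitrary coupling strength. We obtain the total and chiral currents as explicit one-dimensional integrals, and from them the exponents and amplitudes of both transitions. The geometry of the coupling sets the order of the transition at which the band gap opens. The second derivative of the total current jumps for asymmetric coupling, while for symmetric coupling the fourth derivative diverges. The total current is also singular at the Meissner-vortex transition, and the chiral current vanishes linearly at both transitions. A square-root cusp, caused by an edge state, emerges for infinitely strong coupling.

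## I. Introduction

Baths attached to the ends of a quantum system force a current through it, and this current can be sensitive to qualitative changes of the bulk spectrum [1]. A ladder threaded by a flux is a simple setting in which to study this effect. Its ground state passes from a Meissner to a vortex phase [2,3], and its two bands can either overlap or be separated by a gap.

Guo and Poletti [4] computed the steady state of long finite ladders coupled to Lindblad baths. They found that the chiral current changes abruptly at both spectral transitions. The total current changed abruptly only at the gap opening, and only for asymmetric coupling. They located the two lines with a perturbative argument, and concluded that no transition occurs for symmetric coupling. Later numerical work addressed the relaxation gap [5], hard-core interactions [6] and thermal baths [7]. To our knowledge, neither the thermodynamic limit of the currents nor the nature of their singularities has been obtained.

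For a single chain, this limit follows by averaging the transmission over one Bloch phase [8–10]. The same method solves a charged harmonic chain in a magnetic field, whose two bands decouple [11]. In the ladder, however, two channels can be open at the same energy and the boundaries mix them. Both transitions occur where such energies appear.

We carry out the resulting two-phase average exactly for the three configurations of Ref. [4], and for all couplings between the symmetric and centrosymmetric ones. Section II introduces the model. Sections III and IV state the results for the total and chiral currents. They are derived in Secs. V–VII and in the appendices, and Sec. VIII contains our conclusions.

## II. Model

We set $\hbar=J^\parallel=1$ and $K=J^\perp>0$, and write $c=\cos(\phi/2)$, $s=\sin(\phi/2)$ with $0<\phi<\pi$. A ladder of $l$ rungs has the Hamiltonian

$$\hat H=-\sum_{j,p}e^{i(-1)^{p+1}\phi/2}\hat a^\dagger_{j,p}\hat a_{j+1,p}-K\sum_j\hat a^\dagger_{j,1}\hat a_{j,2}+\text{H.c.}\tag{1}$$

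with one-particle matrix $h$. A bath of density $\bar n$ acts on a site with rate $\gamma_p$ through the jump operators $\sqrt{2\gamma_p(\bar n+1)}\,\hat a$ and $\sqrt{2\gamma_p\bar n}\,\hat a^\dagger$. On the first rung the rates are $\gamma_{1,2}=\Gamma(1\pm\nu)$. We define

$$\boldsymbol\Gamma=\mathrm{diag}(\gamma_1,\gamma_2),\qquad \gamma=\gamma_1+\gamma_2=2\Gamma,\qquad \beta=\gamma_1\gamma_2 .$$

We consider two geometries.

- **Inversion-symmetric ($I$).** The two rates are interchanged on the last rung, and $0\le\nu\le1$. This family runs from the $S$ configuration ($\nu=0$) to the $C$ configuration ($\nu=1$) of Ref. [4].
- **$R$ configuration.** Both baths act on the upper leg only, so $\nu=1$ and $\beta=0$.

We exclude the special value $\beta=1$. The leg currents are $\mathcal J_{j,p}=2\,\mathrm{Im}[e^{i(-1)^{p+1}\phi/2}\langle\hat a^\dagger_{j,p}\hat a_{j+1,p}\rangle]$. The total current is $\mathcal J=\mathcal J_{j,1}+\mathcal J_{j,2}$ and the chiral current is $\mathcal J_c=\sum_j(\mathcal J_{j,1}-\mathcal J_{j,2})/l$. Both are given in units of the bias $\bar n_1-\bar n_l$.

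### A. Steady state

Let $\Gamma_{L,R}$ be the rate matrices of the two ends and $G=(E-h+i\Gamma_L+i\Gamma_R)^{-1}$. The linear equation for $\mathsf C_{xy}=\langle\hat a_y^\dagger\hat a_x\rangle$ has the stationary solution

$$\mathsf C=\frac{\bar n_1+\bar n_l}{2}+\frac{\bar n_1-\bar n_l}{2\pi}\int dE\;G(\Gamma_L-\Gamma_R)G^\dagger .\tag{2}$$

It is unique unless some mode is decoupled from the baths, in which case Eq. (2) gives that mode the mean density. The total current takes the Landauer form (see also Ref. [12])

$$\mathcal J=\int\frac{dE}{2\pi}\,T(E),\qquad T=4\,\mathrm{tr}\,(\Gamma_RG\Gamma_LG^\dagger).\tag{3}$$

Changing the sign of one sublattice maps $h$ to $-h$ and makes the integrands of both currents even in $E$. We take $E<0$ in the derivations.

### B. Open channels

The bands are $E_k^\pm=-2c\cos k\pm\sqrt{K^2+4s^2\sin^2k}$. At a given energy, $x=2\cos k$ takes the two values

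$$x_{1,2}=c|E|\mp\Omega,\qquad \Omega=\sqrt{K^2+4s^2-s^2E^2}.\tag{4}$$

Channel $i$ is open if $-2<x_i<2$. From

$$D=(4-x_1^2)(4-x_2^2)=[E^2-(2c-K)^2][E^2-(2c+K)^2]$$

one finds that only channel 1 is open for $|2c-K|<|E|<2c+K$. Both channels are open in

- an inner window, $|E|<2c-K$, which exists for $K<K_g=2c$;
- an outer window, $2c+K<|E|<\sqrt{4+K^2/s^2}$, which exists for $K<K_v=2s^2/c$.

The gap-opening line $K_g$ and the Meissner-vortex line $K_v$ are those of Ref. [4]. We denote by $W$ the set of values of $|E|$ in the two windows.

We choose the signs of $k_1,k_2$ so that the velocities $2\Omega\sin k_{1,2}/(c\Omega\pm s^2|E|)$ are positive. The function $c\Omega-s^2|E|$ decreases with $|E|$ and equals $\pm K$ at the window edges $|E|=2c\mp K$. Hence $\sin k_1>0$, while $\sin k_2$ is positive in the inner window and negative in the outer one. On $W$ we define

$$\begin{gathered}m=\frac{\sin k_1+\sin k_2}{2c}>0,\quad \tilde m=\frac{\sin k_1-\sin k_2}{2c},\quad e=m^2-\tilde m^2=\pm\frac{\sqrt D}{4c^2},\\ u=m^2+\frac{E^2}4,\quad\tilde u=\tilde m^2+\frac{E^2}4,\quad n=\frac{\Omega}{2s},\quad n_\pm=n\pm\frac{s|E|}{2c}.\end{gathered}\tag{5}$$

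## III. Total current

The solution is built from the rational functions

$$\begin{aligned}v(x,x')&=\frac{\gamma^2(x+x')}{4c^2}-\beta x,\\ \mathcal P(x,x')&=(1-\beta^2)^2+\beta^2x'^2+(1+\beta^2)x'v+v^2,\\ \vartheta(x,x')&=\gamma(1+\beta)\,\frac{(1-\beta)^2+x'(v+\beta x')/2}{\mathcal P}.\end{aligned}\tag{6}$$

A subscript 1 on $\mathcal P$ or $\vartheta$ means evaluation at $(x_1,x_2)$, and a subscript 2 at $(x_2,x_1)$.

**Thermodynamic limit.** As $l\to\infty$ the total current converges to $\mathcal J=\mathcal J_0+\mathcal J_1+\mathcal J_2$, where

$$\begin{aligned}\mathcal J_0&=\frac1{4\pi c}\sum_\pm\int_{-\pi}^{\pi}dk\,\sin k\,\frac{dE_k^\pm}{dk}\,\vartheta(2\cos k,\,-2cE_k^\pm-2\cos k),\\ \mathcal J_1&=\kappa\int_{|2c-K|}^{2c+K}dE\,\frac{E\sqrt{-D}}{\mathcal P_1},\qquad \kappa=\frac{\gamma(1-\beta)(\gamma^2-4\beta c^2)}{8\pi c^2},\\ \mathcal J_2&=\frac1\pi\int_WdE\,\Lambda .\end{aligned}\tag{7}$$

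For the two geometries,

$$\Lambda_I=|e|\,\frac{8\beta n-\gamma(1+\beta)(n_+\vartheta_1+n_-\vartheta_2)}{\sqrt\Xi},\qquad \Xi=\frac{K^2\mathcal P_1}{\sin^2\phi}+\gamma^2(1+\beta)^2n_+^2\frac{\sin^2k_2}{c^2},\tag{8}$$

$$\Lambda_R=-\gamma^2e\,\frac{n_-\vartheta_1+n_+\vartheta_2}{\sqrt\Theta},\qquad\Theta=F\Big(F+\frac{\gamma^2K^2}{\sin^2\phi}\Big),\qquad F=(1+\gamma^2u)(1+\gamma^2\tilde u).\tag{9}$$

**Critical behavior.** The limit is real analytic in $K$, $\phi$ and $\Gamma$ away from the two lines. Let $\delta=K_g-K$ or $\delta=K_v-K$, and let $\theta$ be the step function. Up to a function analytic in $\delta$,

$$\mathcal J=-[A+O(\delta)]\,\delta^2\theta(\delta)+[L_g+O(\delta)]\,\delta^4\ln\frac1{|\delta|}\qquad\text{near }K_g,\tag{10}$$

$$\mathcal J=[L_v+O(\delta)]\,\delta^4\ln\frac1{|\delta|}+O(\delta^4)\,\theta(\delta)\qquad\text{near }K_v.\tag{11}$$

The amplitudes are

$$A_I=\frac{2\Gamma^2\nu^2}{c\,[1+\Gamma^2(1-\nu^2)]^2},\qquad A_R=\frac{\gamma^3}{2c\sqrt{\gamma^2+s^2}},\tag{12}$$

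$$L_g=\frac{\kappa\gamma^2}{2(1+\beta)^6},\qquad L_v=\frac{\kappa\gamma^2(1+\beta)^2c^2}{2s^2[(1-\beta)^2+\gamma^2/c^2]^4}.\tag{13}$$

For $\nu=0$ the first term of Eq. (10) is $O(\delta^4)$. At $\phi=\pi/2$ the two lines cross and the singular terms add.

The current is therefore continuously differentiable at every finite $\Gamma$. Its second derivative jumps at the gap opening for any $\nu\ne0$. At large $\Gamma$ the jump is large only if $1-\nu^2\lesssim\Gamma^{-2}$, which explains why Ref. [4] saw an abrupt change close to the $C$ configuration.

Since $\kappa\neq0$, both lines are singular for every coupling we consider. Symmetric coupling thus weakens the transition at $K_g$ without removing it, contrary to the conclusion of Ref. [4].

**Strong coupling.** In both the $R$ and $C$ configurations,

$$\lim_{\gamma\to\infty}\lim_{l\to\infty}\gamma\mathcal J=\begin{cases}1+K^2,&K\le2c,\\[2pt]4c^2+\tfrac14\big(\sqrt{K^2+4s^2}-\sqrt{K^2-4c^2}\big)^2,&K>2c.\end{cases}\tag{14}$$

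In this limit the current does not depend on the flux while the bands overlap. It drops as $2\sqrt{c|\delta|}$ once the gap opens.

## IV. Chiral current

The chiral current vanishes by symmetry in the $I$ family [4]. In the $R$ configuration its thermodynamic limit is

$$\mathcal J_c=\frac{2\gamma}{\pi}\int_WdE\;\frac{m^2|1-\tilde u|(1+\gamma^2\tilde u)+\tilde m^2|1-u|(1+\gamma^2u)}{n\,|e|\sqrt\Theta}.\tag{15}$$

The integrand is positive. Hence, at every coupling strength, **$\mathcal J_c>0$ if $K<\max(K_g,K_v)$, and $\mathcal J_c=0$ otherwise.**

The limit is analytic away from the two lines. Each window contributes linearly as it opens, up to terms $O(\delta^2)$:

$$\frac{\gamma s^2}{\sqrt{\gamma^2+s^2}}\,\delta\quad\text{at }K_g,\qquad\qquad\frac{\gamma sc^2}{\sqrt{(\gamma^2+c^2)^2+\gamma^2s^2}}\,\delta\quad\text{at }K_v.\tag{16}$$

The order-parameter exponent is therefore 1 at both transitions. As a check, setting $K=0$ in Eq. (15) gives $\gamma/(1+\gamma^2)$, the current of a single chain.

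## V. Momentum-space solution

### A. Bloch waves at a boundary

The bulk solutions are $\psi_j=z^j(1,\rho(z))$ with $z+1/z=x_i$, where

$$\rho(z)=-\frac{E+e^{i\phi/2}z+e^{-i\phi/2}/z}{K}=\frac1{\rho(1/z)} .$$

We write $z_i=e^{ik_i}$ and $\rho_i=\rho(z_i)$, taking $|z_i|<1$ for a closed channel.

Restricting a bulk solution to $j\ge1$ leaves a source $f=-(e^{-i\phi/2}\psi_{0,1},e^{i\phi/2}\psi_{0,2})$ on the first rung. Consider superpositions of a wave $z$ from one channel and a wave $z'$ from the other. Eliminating the two amplitudes, and using $(z+z')(1+1/zz')=-2cE$, gives $\psi_1=\mathbf g(z,z')f$ with

$$\mathbf g_{11}=\mathbf g_{22}=-\frac{z+z'}{2c},\qquad\mathbf g_{12}=\frac{Kzz'}{e^{i\phi}zz'-1},\qquad\det\mathbf g=zz'.\tag{17}$$

The entry $\mathbf g_{21}$ follows from $\mathbf g_{12}$ by $\phi\to-\phi$. In particular, $\mathbf g(z_1,z_2)$ is the retarded surface Green's function of the semi-infinite ladder.

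The baths impose $f+i\boldsymbol\Gamma\psi_1=0$, so they enter through

$$d(z,z')=\det(1+i\boldsymbol\Gamma\mathbf g)=1-\beta zz'-\frac{i\gamma}{2c}(z+z').$$

Let $\bar d$ be this function with $\gamma\to-\gamma$, and let $N(z')=1/z'+\beta^2z'+v$. For $z=e^{ik}$, direct multiplication gives

$$d(z,z')\,\bar d(1/z,z')=z'\Big[N(z')+\frac\gamma c\sin k\,\Big(\frac1{z'}+\beta z'\Big)\Big],\tag{18}$$

$$N(z')N(1/z')=\mathcal P,\qquad\frac{\gamma(1/z'+\beta z')}{N(z')}=\vartheta+\frac{\gamma(1-\beta)(v-\beta x')}{2\mathcal P}\Big(\frac1{z'}-z'\Big).\tag{19}$$

For real $k$ we have $\mathcal P>0$. If $|x'|<2$, this holds because $\mathcal P=|N|^2$ and $\mathrm{Im}N\neq0$. Otherwise $z'$ is real, and both $z'$ and its inverse satisfy $z'N(z')=|1-\beta zz'|^2+\gamma^2|z+z'|^2/4c^2>0$.

### B. Averaging over the phases

The length enters only through $\zeta_i=z_i^{l+1}$. In a two-channel window the phases $\zeta_1,\zeta_2$ become independent and uniform as $l\to\infty$, as they do in quantum graphs [13].

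To prove this, suppose that $j_1k_1+j_2k_2$ is constant on an interval, for integers $j_1,j_2$ not both zero. Continue the identity $j_1^2(dk_1/dE)^2=j_2^2(dk_2/dE)^2$ to $E\to\infty$. There both squared derivatives behave as $-E^{-2}$, so $j_1=\pm j_2$.

Then $u$ or $\tilde u$ is constant, by Eq. (21) below. It is a root of $(1-u)(E^2-4c^2u)+K^2u=0$ for all $E$, which is impossible for $K>0$. Every nontrivial Fourier mode in $(\zeta_1,\zeta_2)$ therefore has a nonconstant analytic phase, and its integral over $E$ tends to zero.

By Weyl's criterion, any bounded and almost everywhere continuous integrand can be replaced by its phase average $\langle\cdot\rangle$. The same holds for a single phase when one channel is open. This applies to $T$, since $0\le T\le2$ and $T=O(E^{-2})$ uniformly in $l$. Where both channels are closed, $T$ decays exponentially with $l$.

### C. One open channel

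The boundary condition gives the reflection amplitude $r$ of channel 1 as

$$r=\lambda\,\frac{d(1/z_1,z_2)}{d(z_1,z_2)},\qquad\lambda=\frac{1-\rho_1\rho_2}{\rho_2-\rho_1}.$$

Here $\rho_1$ is real and $|\rho_2|=1$, so $|\lambda|=1$. Because $d$ is symmetric in $\gamma_1$ and $\gamma_2$, the amplitude $r'$ at the other end has the same modulus in both geometries.

Up to exponentially small terms, $T=(1-|r|^2)^2/|1-rr'\zeta_1^2|^2$. Its average is $(1-|r|^2)/(1+|r|^2)$. Equations (18) and (19) turn this into

$$\langle T\rangle=t_1+\frac{\pi\kappa|E|\sqrt{-D}}{\mathcal P_1},\qquad t_i\equiv\frac{\sin k_i}{c}\,\vartheta_i.\tag{20}$$

In the next section we show that $\langle T\rangle=t_1+t_2+\Lambda$ when two channels are open. Changing variable from $E$ to $k$ in all the terms $t_i$ then produces $\mathcal J_0$, and Eq. (7) follows.

## VI. Two open channels

Set $a=(k_1+k_2)/2$ and $b=(k_1-k_2)/2$. Equations (4) and (5) give

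$$\begin{gathered}m=\frac{\sin a\cos b}{c},\quad\tilde m=\frac{\cos a\sin b}{c},\quad n=\frac{\sin a\sin b}{s},\quad u=\frac{\cos^2b}{c^2},\quad\tilde u=\frac{\cos^2a}{c^2},\\ u\tilde u=\frac{E^2}{4c^2},\qquad(1-u)(1-\tilde u)=\frac{K^2}{4c^2},\qquad nn_\pm=n^2\pm m\tilde m.\end{gathered}\tag{21}$$

Both $1-u$ and $1-\tilde u$ have the sign of $4c^2+K^2-E^2$, which is the sign of $e$.

Now $\lambda$ is real, and $\lambda^2$ is a cross ratio of the numbers $\rho(z_i^{\pm1})$. We evaluate it with $\rho(e^{ik})-\rho(e^{ik'})=\frac4K\sin\frac{k+k'+\phi}2\sin\frac{k-k'}2$, and find

$$\lambda^2=\frac{(1-u)\sin^2a}{(1-\tilde u)\sin^2b}=\frac{n^2-m^2}{n^2-\tilde m^2},\qquad(n^2-m^2)(n^2-\tilde m^2)=\frac{n^2K^2}{\sin^2\phi}.\tag{22}$$

It follows that $1-\lambda^2=e/(n^2-\tilde m^2)>0$ and $\mu\equiv m^2-\lambda^2\tilde m^2=(1-\lambda^2)n^2>0$.

The solutions that are even or odd under inversion ($j\to l+1-j$, $p\to3-p$) are

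$$\Phi_i^\pm=z_i^j(1,\rho_i)\pm\zeta_iz_i^{-j}(\rho_i,1).\tag{23}$$

A determinant formed from $\Phi_1^\pm$ and $\Phi_2^\pm$ is a sum over the four pairs $(z_1^{\pm1},z_2^{\pm1})$, as in Widom's formula [14]. We label these pairs $++$, $--$, $+-$ and $-+$. Their relative weights are $1$, $-\zeta_1\zeta_2$, $\pm\lambda\zeta_2$ and $\mp\lambda\zeta_1$.

### A. $S$ and $C$ configurations and intermediate couplings

Let $r$ be the $2\times2$ reflection matrix of the left end for flux-normalized waves. Put $M=r\,\mathrm{diag}(\zeta_1,\zeta_2)$. The homogeneous boundary condition in the even sector is $\det(1-M)=0$. Comparing with the four weights gives

$$r_{11}=\lambda\frac{d_{-+}}{d_{++}},\qquad r_{22}=-\lambda\frac{d_{+-}}{d_{++}},\qquad\det r=-\frac{d_{--}}{d_{++}}.\tag{24}$$

Write $\mathbf g=\mathbf g_{++}$ and $\mathbf m=i(\mathbf g-\mathbf g^\dagger)/2$. The flux injected by the left baths into a semi-infinite ladder is given by the matrix

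$$4\boldsymbol\Gamma^{1/2}[(1+i\boldsymbol\Gamma\mathbf g)^{-1}]^\dagger\,\mathbf m\,(1+i\boldsymbol\Gamma\mathbf g)^{-1}\boldsymbol\Gamma^{1/2}.$$

By flux conservation its determinant equals $\det(1-r^\dagger r)$. Equation (17) gives $\mathbf m_{11}=\mathbf m_{22}=m$ and $|\mathbf m_{12}|^2=\lambda^2\tilde m^2$, so

$$\det(1-r^\dagger r)=16\beta\mu/|d_{++}|^2.\tag{25}$$

We first take $\beta>0$, so that $r$ is a strict contraction. Summing multiple reflections gives

$$T=\mathrm{tr}\big[(1-M^{\dagger2})^{-1}(1-M^\dagger M)(1-M^2)^{-1}(1-MM^\dagger)\big].$$

We now use the two identities

$$\begin{aligned}2(1-M^\dagger M)&=(1-M^\dagger)(1+M)+(1+M^\dagger)(1-M),\\1-MM^\dagger&=(1-M)(1+M^\dagger)-(1-M)-(1+M^\dagger)+2.\end{aligned}$$

Since $\langle(1\pm M)^{-1}\rangle=1$, they give $\langle T\rangle=2\,\mathrm{Re}\langle\mathrm{tr}[(1+M^\dagger)(1-M)]^{-1}\rangle-2$. For $2\times2$ matrices this reads

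$$\langle T\rangle=2\,\mathrm{Re}\Big\langle\frac{2-\mathrm{tr}\,r^\dagger r-2i\,\mathrm{Im}(r_{11}\zeta_1+r_{22}\zeta_2)}{\det(1-M)\,\overline{\det(1+M)}}\Big\rangle-2.\tag{26}$$

Define

$$\xi_1=1+|r_{11}|^2-|r_{22}|^2-|\det r|^2,\qquad\eta_1=r_{22}+\bar r_{11}\det r,$$

and define $\xi_2,\eta_2$ by exchanging the channels. Summing a geometric series, the $\zeta_1$ average of the inverse denominator in Eq. (26) is $1/[\xi_1-2i\,\mathrm{Im}(\eta_1\zeta_2)]$. Equation (28) below shows that $\xi_i>0$. The full average is then $1/\Sigma$, with $\Sigma^2=\xi_1^2+4|\eta_1|^2=\xi_2^2+4|\eta_2|^2$.

In the same way, the term $-2i\,\mathrm{Im}(r_{22}\zeta_2)$ in the numerator contributes $(1-\xi_1/\Sigma)\,\mathrm{Re}(r_{22}/\eta_1)$. Equations (18), (19) and (24) show that $2\,\mathrm{Re}(r_{22}/\eta_1)=1+t_1$, and likewise for the other channel. Hence

$$\langle T\rangle=t_1+t_2+\frac{2\det(1-r^\dagger r)-\xi_1t_1-\xi_2t_2}{\Sigma}.\tag{27}$$

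Equations (18) and (24) also give

$$|d_{++}|^2\xi_{1,2}=4\gamma(1+\beta)(m\mp\lambda^2\tilde m),\qquad|d_{++}|^4|\eta_1|^2=4\lambda^2\mathcal P_1.\tag{28}$$

Insert Eqs. (25) and (28) in Eq. (27), and multiply numerator and denominator by $|n^2-\tilde m^2|$. With Eq. (22) and

$$(n^2-\tilde m^2)(m\mp\lambda^2\tilde m)=(m\mp\tilde m)\,nn_\pm,$$

the last term becomes $\Lambda_I$. The case $\beta=0$ follows by bounded convergence. The equality of the two expressions for $\Sigma$ shows that $\Xi$ is even in $\Omega$.

### B. $R$ configuration

Here the baths break inversion symmetry, so we start from the resolvent $G_0$ of the closed ladder. Let $\sigma=(l+1)a$, $\tilde\sigma=(l+1)b$, $X=\cot\sigma$ and $Y=\cot\tilde\sigma$. Applying the four weights to the solutions (23) gives the blocks of $G_0$ on the end rungs,

$$G_0(1,1)\pm G_0(1,l)\begin{pmatrix}0&1\\1&0\end{pmatrix}=\frac{\mathbf g_{++}e^{-i\sigma}-\mathbf g_{--}e^{i\sigma}\pm\lambda(\mathbf g_{+-}e^{-i\tilde\sigma}-\mathbf g_{-+}e^{i\tilde\sigma})}{-2i(\sin\sigma\pm\lambda\sin\tilde\sigma)}.$$

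The entries of $\mathbf g_{++}$ that we need are

$$\mathbf g_{11}=\frac E2-im,\qquad\mathbf g_{12}=\frac K2e^{-i\phi}\Big[1+i\,\frac{sc-\sin a\cos a}{c^2(1-\tilde u)}\Big].$$

The other three matrices follow from $(a,b)\to(-a,-b)$, $(b,a)$ and $(-b,-a)$.

Restricted to the two contact sites, $G_0$ has equal diagonal entries $E/2+\mathcal A$ and upper off-diagonal entry $\mathcal G$. With $D_0=\sin^2\sigma-\lambda^2\sin^2\tilde\sigma$, they are

$$\begin{aligned}D_0\mathcal A&=m\sin\sigma\cos\sigma-\lambda^2\tilde m\sin\tilde\sigma\cos\tilde\sigma,\\D_0\mathcal G&=\pm e^{-i\phi}Z\sin\sigma\sin\tilde\sigma,\qquad Z=mY-\lambda^2\tilde mX+i(1-\lambda^2)n.\end{aligned}\tag{29}$$

They satisfy $D_0(|\mathcal G|^2-\mathcal A^2)=m^2\sin^2\sigma-\lambda^2\tilde m^2\sin^2\tilde\sigma$.

Put $\tau=1/\gamma$ and $\omega=\tau+iE/2$. The scattering matrix between the two contacts is $\mathbf S=(\tau-iG_0)(\tau+iG_0)^{-1}$, with $G_0$ restricted to them. Therefore

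$$\begin{gathered}T=\frac{4\tau^2|Z|^2\sin^2\sigma\sin^2\tilde\sigma}{|Q|^2},\\Q=(\omega^2+m^2+2i\omega mX)\sin^2\sigma-\lambda^2(\omega^2+\tilde m^2+2i\omega\tilde mY)\sin^2\tilde\sigma.\end{gathered}\tag{30}$$

In Appendix A we show that $\langle T\rangle=t_1+t_2+\Lambda_R$. With $B=\tau^2+u$ and $\tilde B=\tau^2+\tilde u$, we also show there that

$$\Big\langle\frac{\sin^2\sigma}{|Q|^2}\Big\rangle=\frac{m\tilde B}{2\tau\mathcal R},\qquad\lambda^2\Big\langle\frac{\sin^2\tilde\sigma}{|Q|^2}\Big\rangle=\frac{mB}{2\tau\mathcal R},\qquad\mathcal R=(1-\lambda^2)\,mn\,\tau^4\sqrt\Theta.\tag{31}$$

We turn to the chiral current. Let $\partial$ denote the derivative with respect to $\phi/2$ at fixed $E$, so that $l\mathcal J_c=\mathrm{tr}(\mathsf C\,\partial h)$ at unit bias. On the contact sites one has the Wigner–Smith-type identity [15]

$$\gamma\,G^\dagger(\partial h)G=\tfrac i2\,\mathbf S^\dagger\partial\mathbf S .$$

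The diagonal entries of $\mathbf S$ are equal, and its off-diagonal entries differ only by $\mathcal G\leftrightarrow\bar{\mathcal G}$. Since $\mathrm{tr}\,\partial h=0$, Eq. (2) gives

$$\mathcal J_c=\frac1{2\pi l}\int dE\;T\,\partial\arg\mathcal G.\tag{32}$$

Appendix B shows that only two-channel energies survive as $l\to\infty$, and that the integrand can be replaced by its phase average. The terms of order $l$ come from differentiating $\sigma$ and $\tilde\sigma$ in $Z$:

$$\frac Tl\,\partial\arg\mathcal G\;\longrightarrow\;4\tau^2(1-\lambda^2)n\,\frac{m\sin^2\sigma\,\partial b-\lambda^2\tilde m\sin^2\tilde\sigma\,\partial a}{|Q|^2}.\tag{33}$$

Differentiating the two product relations in Eq. (21) gives $\partial b=m(1-\tilde u)/(ne)$ and $\partial a=-\tilde m(1-u)/(ne)$. Together with Eq. (31), this proves Eq. (15).

## VII. Singularities

The term $\mathcal J_0$ is analytic for all parameters, because $\mathcal P>0$ along the whole integration path. We examine the other terms in turn.

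### A. One-channel term

Let $y=E^2$, $y_\pm=(2c\pm K)^2$ and $y_*=4+K^2/s^2$. Expanding Eq. (6) gives

$$\mathcal P_{1,2}=\mathcal P_e(y)\pm\frac{\gamma^2(1+\beta)^2s}{2c}\sqrt{y(y_*-y)},$$

where $\mathcal P_e$ is a polynomial. Moreover,

$$\mathcal J_1=\frac\kappa2\int_{y_-}^{y_+}dy\,\frac{\sqrt{(y-y_-)(y_+-y)}}{\mathcal P_1}.$$

This is analytic unless an endpoint reaches a branch point of $\mathcal P_1$. That happens exactly on the two lines, since $y_-=(K_g-K)^2$ and $y_*-y_+=c^2(K_v-K)^2/s^2$.

Near such an endpoint we write $1/\mathcal P_1=\mathcal P_2/(\mathcal P_1\mathcal P_2)$, whose denominator is a polynomial in $y$. The part containing $\mathcal P_e$ gives an analytic contribution. The other part has the form

$$\int_0^{\text{const}}dy\,\sqrt{y(y+\epsilon)}\,\varphi(y)=\text{analytic}+\Big[\frac{\varphi(0)}8+O(\epsilon)\Big]\epsilon^2\ln\epsilon,$$

with $\varphi$ analytic. This formula follows by integrating the expansion of $\varphi$ in powers of $y+\epsilon/2$. The required values are:

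- At $K_g$: $\epsilon=\delta^2$, $y_+=16c^2$, $y_*=4/s^2$ and $\mathcal P_e=(1+\beta)^4$.
- At $K_v$: $\epsilon=c^2\delta^2/s^2$, $y_+-y_-=16s^2$, $y_*=4/c^2$ and $\mathcal P_e=[(1-\beta)^2+\gamma^2/c^2]^2$.

They give the amplitudes (13).

### B. Two-channel terms

The ratio $\Lambda/(n|e|)$ is even in $\Omega$ and in $E$, and its denominators are positive on the closed windows. It is therefore analytic in $E^2$ and in the parameters. On each window the numerator in Eq. (15) is a symmetric polynomial in $u,\tilde u$, hence a polynomial in $E^2$.

In the inner window we substitute $|E|=\delta\sin\chi$, and in the outer one $\Omega=c\delta\sin\chi$, with $0<\chi<\pi/2$. This removes the endpoint square roots and shows that $\mathcal J_2$ and $\mathcal J_c$ are analytic for $\delta>0$.

Near $K_g$ we have, to leading order,

$$e=\frac{\sqrt{\delta^2-E^2}}{c},\quad n=\frac1s,\quad m^2+\tilde m^2=\frac\delta c,\quad\Xi=\frac{(1+\beta)^4}{s^2},\quad\Theta=1+\frac{\gamma^2}{s^2},$$

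and $u,\tilde u=O(\delta)$. At $E=0$ one has $\vartheta_1=\vartheta_2=\gamma/(1+\beta)$ for every $K$. Since $\gamma^2-4\beta=\gamma^2\nu^2$, it follows that

$$\Lambda_I\simeq-\frac{2\gamma^2\nu^2e}{(1+\beta)^2},\qquad\Lambda_R\simeq-\frac{2\gamma^3e}{\sqrt{\gamma^2+s^2}}.$$

Integration gives Eq. (12). For $\nu=0$ the ratio $\Lambda_I/e$ vanishes at $E=0$, so it is $O(E^2)$ and the window contributes $O(\delta^4)$. The same values inserted in Eq. (15) give the first slope in Eq. (16).

Near $K_v$ we have, to leading order,

$$|e|=\frac{\sqrt{c^2\delta^2-\Omega^2}}{c^2},\quad|dE|=\frac{c\,\Omega\,d\Omega}{2s^2},\quad m^2+\tilde m^2=\frac\delta c,\quad u=\tilde u=\frac1{c^2}.$$

Since $\Lambda\propto\Omega|e|$, the window contributes $O(\delta^4)$ to $\mathcal J_2$. Equation (15) gives the second slope in Eq. (16).

### C. Strong coupling

Take $\beta=0$ and let $g=-(z_1+z_2)/2c$. With one open channel, $\langle T\rangle=-2\gamma\,\mathrm{Im}\,g/(1+\gamma^2|g|^2)$. With two open channels, $\vartheta\simeq cx'/(\gamma|E|)$ and $\Lambda=O(\gamma^{-2})$ at large $\gamma$, while $|g|^2=u$. In both cases $\gamma\langle T\rangle\to2\,\mathrm{Im}(1/g)$.

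Every multiple reflection carries a positive power of a phase, so $\langle\mathbf S_{LL}\rangle=(1-i\gamma g)/(1+i\gamma g)$. This gives the bound

$$\gamma\langle T\rangle\le\gamma\big(1-|\langle\mathbf S_{LL}\rangle|^2\big)\le4\,\mathrm{Im}(1/g).$$

The right-hand side is integrable, as we now show. Dominated convergence then yields $\gamma\mathcal J\to\pi^{-1}\int dE\,\mathrm{Im}(1/g)$.

The function $E-1/g$ is the self-energy of the contact site. Its spectral measure has total weight $1+K^2$, the sum of the squared tunnelling amplitudes out of that site. Since $g$ is algebraic, the integral equals this weight minus the point masses at the zeros of $g$.

A zero requires $z_1=-z_2$, and hence $E=0$. From $1/g=(1+1/z_1z_2)/E$, its mass is $-1-1/z_1z_2$. For $K\le2c$ one has $z_1z_2=-1$ at $E=0$, and the mass vanishes. For $K>2c$ one has

$$z_2=-z_1=\tfrac12\big(\sqrt{K^2+4s^2}-\sqrt{K^2-4c^2}\big),$$

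and the mass is $z_2^{-2}-1$. Subtracting it from $1+K^2$ gives Eq. (14).

This mass belongs to a zero-energy edge state of the ladder with the contact site removed. The state is coupled to one bath but cannot reach the other.

## VIII. Conclusions

We have obtained the exact currents of the infinite boundary driven ladder and established both transitions as singularities of these currents. The chiral current of the $R$ configuration is nonzero exactly when some energy supports two open channels, and it sets in linearly.

The geometry of the coupling determines the singularity of the total current at the gap opening. It is a jump in the second derivative for asymmetric coupling and a logarithmically divergent fourth derivative for symmetric coupling. It becomes a square-root cusp for infinitely strong single-site contacts.

We have not treated couplings intermediate between $S$ and $R$, the value $\beta=1$, or the endpoints $\phi=0,\pi$. At $\phi=\pi$ the two Bloch phases are locked and the averaging of Sec. V B does not apply.

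## Appendix A: Phase averages in the $R$ configuration

For a quadratic $P(X)=p_0+p_1X+p_2X^2$, let $I_{jk}=\mathrm{Im}(p_j\bar p_k)$ and $\Delta=I_{21}I_{10}-I_{20}^2$. If $\Delta>0$, both roots lie in the same open half-plane. If also $I_{21}>0$, the residue theorem gives

$$\int\frac{dX}{\pi}\,\frac{(1,\,X,\,X^2)}{|P|^2}=\frac{(I_{21},\,-I_{20},\,I_{10})}{\Delta}.\tag{A1}$$

We apply this to $P=Q/\sin^2\sigma$, whose coefficients are

$$p_2=-\lambda^2\sin^2\tilde\sigma\,(\omega^2+\tilde m^2+2i\omega\tilde mY),\qquad p_1=2i\omega m,\qquad p_0=\omega^2+m^2+p_2 .$$

Let $w=|\omega|^2$, so that $B=w+m^2$ and $\tilde B=w+\tilde m^2$. Then

$$\begin{gathered}I_{21}=2\tau m\lambda^2\tilde B\sin^2\tilde\sigma,\qquad I_{10}=2\tau mB-I_{21},\qquad I_{20}=-\tau\lambda^2(eE+2\tilde mBY)\sin^2\tilde\sigma,\\\Delta=4\tau^2\lambda^2V\sin^4\tilde\sigma,\qquad V=m^2\tilde B\,[B(1+Y^2)-\lambda^2\tilde B]-\lambda^2(eE/2+\tilde mBY)^2.\end{gathered}$$

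Write $V=V_0+V_1Y+V_2Y^2$ and $q=m\tilde m$. We have $V_2=B[w\mu+(1-\lambda^2)q^2]>0$ and, by Eq. (22),

$$V_0V_2-\tfrac14V_1^2=m^2B\tilde B\,\big[(1-\lambda^2)^2n^2B\tilde B+\lambda^2\tau^2e^2\big]=\mathcal R^2.$$

Thus $V>0$, Eq. (A1) applies, and $\int dY/(\pi V)=1/\mathcal R$. Since $|d\sigma|=\sin^2\sigma\,dX$, and similarly for $\tilde\sigma$, Eq. (31) follows.

Applying Eq. (A1) to Eq. (30) gives the average of $T$ over $\sigma$,

$$\frac{2\tau m}{V}\Big\{\tilde B[m^2Y^2+(1-\lambda^2)\mu]-\lambda^2\tilde mY(eE+2\tilde mBY)+\lambda^2\tilde m^2[B(1+Y^2)-\lambda^2\tilde B]\Big\}.$$

The braces equal $(V-\lambda^2\tau^2e^2)/B$, so

$$\langle T\rangle=\frac{2\tau m}{B}\Big(1-\lambda^2\tau^2e^2\Big\langle\frac1V\Big\rangle\Big).\tag{A2}$$

The remaining average has the measure $dY/[\pi(1+Y^2)]$. The residues at $Y=i$ and at the root of $V$ give

$$\Big\langle\frac1V\Big\rangle=\mathrm{Re}\frac1{V(i)}+\frac{V_2(V_2-V_0)+V_1^2/2}{\mathcal R\,|V(i)|^2}.\tag{A3}$$

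To simplify this, put $H=B\tilde B-\tau^2(m^2+\tilde m^2)$ and $\Pi=H^2-4\tau^4q^2$. For $\beta=0$, Eq. (6) reads $\vartheta_{1,2}=\tau(w\pm q)/(H\pm2\tau^2q)$. Expansion gives

$$\begin{gathered}V(i)=-\lambda^2e\,[B(w-\tilde m^2)-\tau^2e+i\tilde mBE],\qquad|V(i)|^2=\lambda^4e^2\Pi,\\V_2(V_2-V_0)+\tfrac12V_1^2=\lambda^2(1-\lambda^2)\,eB\,[(n^2w-q^2)H-2\tau^2q^2(n^2-w)].\end{gathered}$$

Keeping only the first term of Eq. (A3) in Eq. (A2) gives $2\tau m(\tilde BH-2\tau^2\tilde m^2B)/\Pi=t_1+t_2$. The last square bracket above equals $n\Pi(n_-\vartheta_1+n_+\vartheta_2)/2\tau$. The second term of Eq. (A3) therefore contributes $\Lambda_R$.

## Appendix B: Convergence of the chiral current

The integrand of Eq. (32) is not uniformly bounded, so the averaging needs a separate estimate. Since $\|\partial h\|\le2$, the identity preceding Eq. (32) and its analogue for $\partial_E$ give

$$|T\,\partial\arg\mathcal G|\le\partial_E\arg\det\mathbf S .$$

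The two eigenphases of $\mathbf S$ increase with $E$ and cross $\pi$ only at eigenvalues of $h$. An interval containing $\mathcal N$ eigenvalues thus contributes at most $(\mathcal N+2)/l$ to $\mathcal J_c$.

The open ladder differs from a ring by a perturbation of rank four, so their counts $\mathcal N$ differ by a bounded amount. Energies outside the bands are therefore negligible, and so are shrinking neighborhoods of the band and window edges. It remains to treat compact intervals with a fixed number of open channels.

*One open channel.* The two counterpropagating waves are related by inversion and carry the same chiral current. Because $|r|=|r'|<1$, the states injected from the left and from the right have the same sum of intensities in these waves. Their extensive contributions cancel in Eq. (2). The oscillating and evanescent terms contribute $O(1/l)$.

*Two open channels.* By Appendix A, $Q\neq0$ when $\sin\tilde\sigma\neq0$. If $\sin\tilde\sigma=0$, Eq. (30) shows that $Q$ vanishes only when $\sin\sigma=0$ as well. Outside an $\epsilon$-neighborhood of these points of the torus, Eq. (33) holds up to $O(1/l)$ and is bounded. Section V B applies there.

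By equidistribution, the excluded energies, slightly enlarged, have measure $O(\epsilon^2)$ for large $l$. They are covered by $O(\epsilon l)$ intervals of length $\epsilon/l$, each containing $O(1)$ eigenvalues. Their total contribution is $O(\epsilon)$. The right-hand side of Eq. (33) is absolutely integrable on the torus by Eq. (31). Letting $l\to\infty$ and then $\epsilon\to0$ completes the derivation of Eq. (15).
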